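\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main}}
\newtheorem*{equalityrestated}{Theorem~\ref{thm:equality}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\Finf}{F_{\mathrm{inf}}}
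\newcommand{\Qinf}{\cQ_{\mathrm{inf}}}
\newcommand{\Bb}{\overline B}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Derived and Infinitesimal Hodge Filtrations]{The Derived and Infinitesimal Hodge Filtrations\\of Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of a singular complex variety carries an infinitesimal
Hodge filtration and a finer derived Hodge filtration. Bhatt asked
whether the second contains more information than the first. We show
that it does, by constructing a normal projective fivefold on which the
two filtrations differ in degree two. The dimension is optimal: they
agree whenever the locus of points that are not local complete
intersections has dimension at most two, and hence on every normal
variety of dimension at most four. Products of the example show that
the gap between the filtrations is unbounded. They also give a normal
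projective variety over \(\overline\Q\) with a rational class of degree
four that satisfies the Hodge--Deligne and infinitesimal conditions on
Chern classes, but is not a combination of Chern classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The cohomology of a smooth projective complex variety is computed by its
algebraic de Rham complex \cite{Grothendieck}, and truncating that
complex gives the Hodge filtration. For a singular projective variety
\(X\), this construction has several extensions. Deligne's mixed Hodge
theory gives a filtration \(F\) \cite{Deligne}. Hartshorne's de Rham
complex, formed on the completion of a smooth ambient variety along
\(X\) \cite{Hartshorne}, gives the \emph{infinitesimal Hodge filtration}
\(\Finf\). Bhatt proved that Illusie's Hodge-completed derived de Rham
complex also computes the cohomology of \(X\)
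\cite[Corollary~4.27]{Bhatt}, and so obtained the \emph{derived Hodge
filtration} \(F_H\). These satisfy
\[
F_H^pH^n(X)\subseteq \Finf^pH^n(X)\subseteq F^pH^n(X),
\qquad H^n(X):=H^n(X^{\mathrm{an}},\C),
\]
by \cite[Proposition~5.2]{Bhatt}. The \(p\)-th Chern class of a vector
bundle lies in the smallest of these spaces.

The second inclusion can be strict \cite[Section~5]{Bhatt}, so the
infinitesimal filtration restricts the position of Chern classes more
than mixed Hodge theory does. For related restrictions, see
Barbieri-Viale and Srinivas \cite{BVS} and Arapura and Kang \cite{AK}.
In \cite[Section~5]{Bhatt}, Bhatt asked whether the derived filtration
does more again, that is, whether the first inclusion can be strict.
It is an equality for local complete intersections (lci), where the two
filtered complexes agree \cite[VIII.2.2.8]{Illusie}. It is also an
equality for integral projective curves, for which He and Wang proved
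\(F_H^2=0\) by an argument that applies equally to \(\Finf^2\)
\cite[Section~2]{HW}. Both filtered complexes have recently been used
by Chen, Dirks and Olano to study local cohomology \cite{CDO}.

We prove that the first inclusion can be strict, even for normal
projective varieties, and we determine the smallest dimension in which
this happens. The filtered \emph{complexes} already differ at a single
non-lci point, but that difference is invisible in the cohomology of
\(X\). It can reach a topological class only along a non-lci locus of
dimension at least three.

\subsection{Statements and hypotheses}\label{subsec:statements}

All schemes are quasi-projective over \(\C\), and varieties are
integral. Our main result answers Bhatt's question.

\begin{theorem}\label{thm:main}
There is a normal projective variety \(X\) of dimension five, defined
over \(\overline\Q\), with a class \(\alpha\in H^2(X^{\mathrm{an}},
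\Q(\sqrt{-1}))\) such that
\[
\alpha\in\Finf^2H^2(X),\qquad \alpha\notin F_H^2H^2(X).
\]
\end{theorem}

The next result gives conditions under which no such class exists.

\begin{theorem}\label{thm:equality}
Let \(\delta\) be the dimension of the non-lci locus of a scheme \(X\).
Then \(F_H^pH^n(X)=\Finf^pH^n(X)\) if \(p\le1\), if \(n<p\), or if
\(\delta\le n-p+2\). In particular, the two filtrations coincide if
\(\delta\le2\), and hence if \(X\) is normal of dimension at most four.
\end{theorem}

The fivefold of Theorem~\ref{thm:main} therefore has the least possible
dimension among normal examples. Its non-lci locus has dimension three,
which is the least possible among all examples.

The class \(\alpha\) has type \((2,0)\). A product with two elliptic
curves moves it to the range relevant to algebraic cycles.

\begin{theorem}\label{thm:chern}
There is a normal projective variety \(X'\) over \(\overline\Q\) with a
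class
\[
\xi\in H^4(X'^{\mathrm{an}},\Q)\cap\Finf^2H^4(X')
\]
that does not lie in \(F_H^2H^4(X')\). In particular, \(\xi\) is not a
polynomial in Chern classes of vector bundles.
\end{theorem}

Thus the rational classes in \(\Finf^pH^{2p}\) need not be generated by
Chern classes, even for normal projective varieties over
\(\overline\Q\). Finally, the first two cases of
Theorem~\ref{thm:equality} are the only bidegrees in which equality
always holds, and no shift of the index repairs the discrepancy.

\begin{theorem}\label{thm:gap}
\leavevmode
\begin{enumerate}
\item For all \(n\ge p\ge2\), there is a normal projective variety with
\(F_H^pH^n\ne\Finf^pH^n\).
\item For every \(k\ge1\), there is a normal projective variety with
\(\Finf^{2k}H^{2k}\not\subseteq F_H^{k+1}H^{2k}\).
\end{enumerate}
\end{theorem}

\subsection{Proof and organization}\label{subsec:organization}

Section~\ref{sec:comparison} bounds the fiber of the comparison map and
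proves Theorem~\ref{thm:equality}. Section~\ref{sec:plucker} contains
the local calculation. A one-form is written in four ways on the
vertices of a tetrahedron of toric rings. The four expressions agree
along the edges and are compatible on the faces. Their failure to be
compatible on the whole tetrahedron is the Pl\"ucker relation among the
minors of a \(2\times4\) matrix. The cotangent complex detects this
relation, and its truncation \(\cI/\cI^2\to\Omega^1\) does not.

Section~\ref{sec:construction} realizes the tetrahedron by the standard
charts of \(\PP^3\), which becomes the locus of vertices of a family of
normal surface singularities. Two maps to an elliptic curve turn the
one-form into a cohomology class. Section~\ref{sec:lifting} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:products} proves
Theorems~\ref{thm:chern} and~\ref{thm:gap}.
Appendix~\ref{sec:closures} contains two lemmas on integral closures.
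They show that neither normalization nor restriction to a curve
destroys the obstruction.

\section{The two filtered complexes and a criterion for equality}
\label{sec:comparison}

We recall the two filtrations as kernels of maps to finite quotients,
and then compare the quotients. Differential forms and cotangent
complexes are taken over \(\C\) unless a base is displayed.

\subsection{The finite quotients}\label{subsec:quotients}

Put \(\cQ_H^p=\dR_X/F_H^p\). Its graded pieces are the shifted derived
exterior powers \(\bigwedge^j\BL_X[-j]\), for \(0\le j<p\). For a closed
embedding of \(X\) in a smooth scheme \(P\), with ideal \(\cI\), put
\[
\Qinf^p=\bigl[\cO_P/\cI^p\to(\cO_P/\cI^{p-1})\otimes\Omega_P^1\to\cdots
\to(\cO_P/\cI)\otimes\Omega_P^{p-1}\bigr],
\]
in degrees \(0,\ldots,p-1\). We use the following facts from
\cite[Remark~4.8, Corollary~4.27 and Proposition~5.2]{Bhatt}.
\begin{enumerate}
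\item Up to canonical quasi-isomorphism, \(\Qinf^p\) is independent of
\(P\) and functorial in \(X\).
\item There are natural maps
\(c_p:\cQ_H^p\to\Qinf^p\), equal to the identity for smooth \(X\), whose
limit is a quasi-isomorphism. By \cite[IV, Theorem~1.1]{Hartshorne}, the
common limit computes \(H^*(X)\).
\item The natural map from this limit to the ordinary K\"ahler complex
\(\Omega_X^\bullet\) respects both filtrations and is injective on
hypercohomology.
\end{enumerate}
By definition,
\begin{equation}\label{eq:kernels}
\begin{aligned}
F_H^pH^n(X)&=\ker\bigl(H^n(X)\to H^n(X,\cQ_H^p)\bigr),\\
\Finf^pH^n(X)&=\ker\bigl(H^n(X)\to H^n(X,\Qinf^p)\bigr).
\end{aligned}
\end{equation}

Write \(\NL_X=[\cI/\cI^2\to\Omega_P^1|_X]\), in degrees \(-1,0\), for
the naive cotangent complex. There is an exact sequence
\begin{equation}\label{eq:Q2}
0\longrightarrow\NL_X[-1]\longrightarrow\Qinf^2\longrightarrow\cO_X
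\longrightarrow0.
\end{equation}
If \(X\) is projective, GAGA applied to the outer terms shows that
analytification does not change \(H^n(X,\Qinf^2)\). The second map in
\eqref{eq:kernels} for \(p=2\) is then induced by the inclusion of the
constant sheaf in the analytified complex.

\subsection{The fiber of the comparison map}\label{subsec:fiber}

\begin{proposition}\label{prop:fiber}
The cohomology sheaves of the fiber of \(c_p\) are supported on the
non-lci locus and vanish in degrees greater than \(p-3\).
\end{proposition}

\begin{proof}
The support assertion is the lci comparison recalled in the
introduction; see also \cite[Example~4.5]{Bhatt}. For the degree bound,
let \(X=\Spec S\). Choose a simplicial resolution \(P_\bullet\to S\) by
finitely generated polynomial rings, with kernel \(I_\bullet\).

Each \(P_m\) gives an embedding of \(X\), and hence a model of
\(\Qinf^p\). By naturality, \(c_p\) is the realization of the termwise
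surjection from \(\Omega_{P_\bullet}^{<p}\) onto these models. Its fiber
is therefore the realization of
\[
I_\bullet^p\longrightarrow I_\bullet^{p-1}\Omega_{P_\bullet}^1
\longrightarrow\cdots\longrightarrow
I_\bullet\Omega_{P_\bullet}^{p-1}.
\]
The simplicial module \(I_\bullet\) is acyclic. Since
\(\Omega_{P_\bullet}^{p-1}\) is termwise flat, the last column is
acyclic too. For \(j\le p-2\), the column of form degree \(j\) is a
quotient of
\(I_\bullet\otimes_{P_\bullet}I_\bullet^{p-j-1}\Omega^j_{P_\bullet}\),
so its \(\pi_0\) vanishes. It thus contributes only in cohomological
degrees at most \(j-1\le p-3\).
\end{proof}

\begin{equalityrestated}[restated]
One has \(F_H^pH^n(X)=\Finf^pH^n(X)\) if \(p\le1\), if \(n<p\), or if
the non-lci locus has dimension \(\delta\le n-p+2\).
\end{equalityrestated}

\begin{proof}\leavevmode
\begin{enumerate}
\item For \(p\le0\) both quotients vanish, and for \(p=1\) both are
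\(\cO_X\).
\item For \(n<p\), we follow \cite[Section~2]{HW}. The injection
\(H^n(X)\to H^n(X,\Omega_X^\bullet)\) sends \(\Finf^p\) into the image
of \(H^n(X,\Omega_X^{\ge p})\), which is zero. Both filtration steps
therefore vanish.
\item By Proposition~\ref{prop:fiber} and Grothendieck vanishing, the
fiber of \(c_p\) has no hypercohomology above degree \(p-3+\delta\). If
\(\delta\le n-p+2\), then \(H^n(c_p)\) is injective, and the two kernels
in \eqref{eq:kernels} agree.
\end{enumerate}
When \(\delta\le2\), cases (2) and (3) cover all \(n\) and \(p\). A
normal variety of dimension at most four has \(\delta\le2\).
\end{proof}

\section{The Pl\"ucker obstruction}\label{sec:plucker}

Throughout, \(I\) and \(J\) denote nonempty subsets of
\([4]=\{1,2,3,4\}\). A \emph{diagram} is a family \((K_I)\) with
compatible maps \(K_I\to K_J\) for \(I\subseteq J\). For a diagram of
complexes, \(\check C(K)\) is the total alternating \v Cech complex. A
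class in \(H^0(\check C(K))\) determines classes in the groups
\(H^0(K_{\{i\}})\), which we call its \emph{vertex components}.

For graded rings, we compute cotangent complexes by the standard
simplicial resolution formed on homogeneous elements. This is graded and
strictly functorial.

\begin{lemma}\label{lem:graded}
Let \((O\to A)\to(O'\to A')\) be a morphism of maps of \(\N^r\)-graded
rings. If it is bijective in all degrees \(\le\gamma\), for the
componentwise order, then \(\BL_{A/O}\to\BL_{A'/O'}\) is a
quasi-isomorphism in those degrees.
\end{lemma}

\begin{proof}
The part of degree \(\le\gamma\) of a polynomial algebra involves only
coefficients and variables of degree \(\le\gamma\). By induction, the
two resolutions agree in these degrees, as do their differentials.
\end{proof}

\subsection{A diagram of toric rings}\label{subsec:toric}

Let \(s,e_1,\ldots,e_4\) be variables, and put
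\(e_I=\prod_{i\in I}e_i\). For \(\{i,j,k,l\}=[4]\), set
\[
x_i=se_i,\quad y_i=e_i,\quad u_i=se_je_ke_l,\quad v_i=s^2e_je_ke_l,
\quad p_{ij}=se_ke_l.
\]
These monomials satisfy
\begin{equation}\label{eq:factorizations}
u_i=y_jp_{ij},\qquad v_i=x_jp_{ij},\qquad p_{ij}=x_ky_l.
\end{equation}
Define
\[
\cG_{\{i\}}=\{x_i,y_i,u_i,v_i\},\quad
\cG_{\{i,j\}}=\{p_{ij}\},\quad
\cG_{\{i,j,k\}}=\{y_l\},\quad \cG_{[4]}=\varnothing.
\]
Let \(R_I\) be the algebra generated by the sets \(\cG_J\) with
\(J\subseteq I\), and let \(Q_I=\C[x_i,y_i:i\in I]\subseteq R_I\).
The ring \(Q_I\) is the quotient of a polynomial ring by the minors
\[
r_{ij}=x_iy_j-x_jy_i\qquad(i,j\in I).
\]
By \eqref{eq:factorizations},
\begin{equation}\label{eq:rings}
R_{\{i,j\}}=Q_{\{i,j\}}[p_{ij}],\qquad
R_{\{i,j,k\}}=Q_{\{i,j,k\}}[y_l],\qquad R_{[4]}=Q_{[4]}.
\end{equation}
In the first two cases, the adjoined element is a polynomial variable.

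Give \(s^ae^m\) the degree \((m,a,|m|-a)\in\N^6\), and call \(|m|\) its
total degree. Let \(\gamma=(1,1,1,1,2,2)\) be the degree of
\(s^2e_{[4]}\). The forms
\[
\eta_i=u_i\,dx_i-v_i\,dy_i\in(\Omega^1_{R_{\{i\}}})_\gamma
\]
all equal \(se_{[4]}\,ds\) over the function field. Regard the \(x_i\)
and \(y_i\) as independent variables, and use
\eqref{eq:factorizations} for the coefficients. Then, for \(i<j<k\),
\begin{equation}\label{eq:cocycle}
\begin{gathered}
\eta_i-\eta_j=p_{ij}\,dr_{ij},\\
p_{jk}r_{jk}-p_{ik}r_{ik}+p_{ij}r_{ij}
=y_l(x_ir_{jk}-x_jr_{ik}+x_kr_{ij})=0.
\end{gathered}
\end{equation}
These identities glue the \(\eta_i\) in the naive cotangent complex.

\subsection{Failure to glue in the cotangent complex}\label{subsec:failure}

\begin{proposition}\label{prop:plucker}
No class in \(H^0\bigl(\check C((\BL_{R_I})_\gamma)\bigr)\) has vertex
components \(\eta_1,\ldots,\eta_4\).
\end{proposition}

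\begin{proof}
Consider the \v Cech spectral sequence
\[
E_1^{a,-r}=\bigoplus_{|I|=a+1}H_r(\BL_{R_I})_\gamma.
\]
We show that \(\eta=(\eta_i)\in E_1^{0,0}\) has a nonzero third
differential.

Let \(\cP\to Q_{[4]}\) be the minimal multigraded Tate resolution over
the polynomial ring on the \(x_i,y_i\). In homological degree \(r\), it
has no elements of total degree less than \(r+1\) when \(r\geq1\). Its
generators in degree one are \(\epsilon_{ij}\), with
\(\partial\epsilon_{ij}=r_{ij}\). For \(i<j<k\), choose a homogeneous
\(\sigma_{ijk}\in\cP_2\) with
\[
\partial\sigma_{ijk}=x_i\epsilon_{jk}-x_j\epsilon_{ik}+x_k\epsilon_{ij}.
\]
The subalgebra \(\cP_I\) of elements whose \(e\)-degree is supported on
\(I\) resolves \(Q_I\). Write \(\mathfrak r\) for the ideal of the
minors.

\begin{enumerate}
\item \emph{The target of \(d_3\).}
The ring \(R_{\{i,j\}}\) is a reduced hypersurface by \eqref{eq:rings}.
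Hence \(E_1^{1,-1}=0\).

For \(|I|=3\), equation \eqref{eq:rings} identifies
\(H_2(\BL_{R_I})_\gamma\) with a component of \(H_2(\BL_{Q_I})\) of
total degree three. A cycle there is an element
\(\sigma\in(\cP_I)_2\) with \(\partial\sigma\in\mathfrak r\cP_1\).
The module \(\mathfrak r\cP_1\) starts in total degree four, so
\(\partial\sigma=0\). As \(\cP_3\) also starts in total degree four,
\(\sigma=0\). Hence \(E_1^{2,-2}=0\), and therefore
\[
E_3^{3,-2}=H_2(\BL_{Q_{[4]}})_\gamma.
\]

\item \emph{The value of \(d_3\).}
The complexes \(M_I=(\Omega^1_{\cP_I}\otimes_{\cP_I}R_I)_\gamma\) form a
diagram representing \((\BL_{Q_I}\otimes^{\mathbf L}R_I)_\gamma\). It
maps to the diagram \((\BL_{R_I})_\gamma\), by a quasi-isomorphism for
\(I=[4]\). Since \(\eta_i\in M_{\{i\}}\), we may compute the
differentials in \(M\).

By \eqref{eq:cocycle}, up to signs depending only on the \v Cech degree,
the coboundary of \((\eta_i)\) is the boundary of
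\((p_{ij}\,d\epsilon_{ij})\). In the same way, the coboundary of
\((p_{ij}\,d\epsilon_{ij})\) is the boundary of \((y_l\,d\sigma_{ijk})\).
Thus \(d_1\eta=d_2\eta=0\), and \(\pm d_3\eta\) is the class of
\[
\theta=y_1\sigma_{234}-y_2\sigma_{134}+y_3\sigma_{124}-y_4\sigma_{123}
\]
in \((M_{[4]})_2=\bigl(\cP_2/(\mathfrak r\cP_2+\cP_1\cP_1)\bigr)_\gamma\).

\item \emph{Nonvanishing.}
The module \(\mathfrak r\cP_2\) vanishes in total degree four. If the
class of \(\theta\) were a boundary, we would therefore have
\(\theta\in\partial\cP_3+\cP_1\cP_1\). Then \(\partial\theta\) would be a
linear combination of the three Koszul syzygies
\[
r_{12}\epsilon_{34}-r_{34}\epsilon_{12},\qquad
r_{13}\epsilon_{24}-r_{24}\epsilon_{13},\qquad
r_{14}\epsilon_{23}-r_{23}\epsilon_{14}.
\]
Direct expansion gives instead
\[
\partial\theta=-(r_{12}\epsilon_{34}+r_{34}\epsilon_{12})
+(r_{13}\epsilon_{24}+r_{24}\epsilon_{13})
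-(r_{14}\epsilon_{23}+r_{23}\epsilon_{14}).
\]
The \(\epsilon_{ij}\) are a basis of \(\cP_1\) over the polynomial ring,
so this is not such a combination. Hence \(d_3\eta\ne0\).\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The group \(H_2(\BL_{Q_{[4]}})\) is the kernel of
\(\operatorname{Sym}^2\mathfrak r\to\mathfrak r^2\); see \cite{SV}.
Under this identification, \(d_3\eta\) is a nonzero multiple of the
Pl\"ucker relation \(r_{12}r_{34}-r_{13}r_{24}+r_{14}r_{23}\). The proof
does not use this description.
\end{remark}

\section{A normal projective fivefold}\label{sec:construction}

We now replace the \(s\)-line by an elliptic curve, so that
\(se_{[4]}\,ds\) becomes a multiple of a holomorphic one-form. All
choices in this section can be made over \(\overline\Q\).

\subsection{The enlarged diagram}\label{subsec:enlarged}

Let \(E\) be the projective curve \(w^2=s^3-s\). Put \(o=(0,0)\) and
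\(\beta=ds/w\). The function \(w\) is a local parameter at \(o\). The
automorphism \((s,w)\mapsto(-s,\sqrt{-1}\,w)\) multiplies \(\beta\) by
\(\sqrt{-1}\), so there is \(c\in\C^*\) with
\begin{equation}\label{eq:CM}
c[\beta]\in H^1(E^{\mathrm{an}},\Q(\sqrt{-1})).
\end{equation}
In \(\Lambda=\C(E)[e_1^{\pm1},\ldots,e_4^{\pm1}]\), put
\[
b=ws\,e_{[4]},\qquad\text{so that}\qquad b\beta=se_{[4]}\,ds.
\]

Enlarge the generating sets in two steps. First add \(b\) to each
\(\cG_{\{i\}}\). Then, for every element \(a\) of one of the resulting
sets, add \(a^9\) and \(a^9s\) to the same set. Call the new sets
\(\cG_J^+\). The second step will make \(s\) a morphism away from the
vertices of our cones, and the exponent is large enough to leave the
degree \(\gamma\) unaffected.

Let \(B_I\subseteq\Lambda\) be generated by the \(\cG_J^+\) with
\(J\subseteq I\), and let \(\Bb_I\) be its integral closure in
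\(\Lambda\). These rings are graded by the \(e\)-degree, and hence by the
total degree. Writing \(t=e_4\), we regard \(\Bb_I\) as a subring of
\(K_0[t]\), where \(K_0=\C(E)(e_1/t,e_2/t,e_3/t)\).

By Lemma~\ref{lem:curve}, there is a smooth projective curve \(C\), lying
in a smooth projective model of \(K_0\) and dominating \(E\), with the
following properties. Let \(S_I\) be the integral closure in
\(\C(C)[t]\) of the restriction of \(B_I\).
\begin{enumerate}
\item[(C1)] Restriction \(\Bb_I\to S_I\) is bijective in degrees at most
four.
\item[(C2)] Restriction of forms is injective on the image of
\((\Omega^1_{\Bb_{\{i\}}})_4\) in \(\Omega^1_{K_0[t]}\), for each \(i\).
\end{enumerate}
We keep the same names for the restrictions of the generators to \(C\).

\begin{proposition}\label{prop:diagram}
No class in \(H^0\bigl(\check C((\BL_{S_I})_4)\bigr)\) has the property
that all its vertex components map to \(b\beta\) in
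\(\Omega^1_{\C(C)[t]}\).
\end{proposition}

\begin{proof}
Suppose there is such a class. By (C1) and Lemma~\ref{lem:graded}, it
comes from \(\check C((\BL_{\Bb_I})_4)\). By (C2), its vertex components
map to \(b\beta\) in \(\Omega^1_\Lambda\). Take its component of
\(e\)-degree \((1,1,1,1)\). By Lemma~\ref{lem:multilinear}(2), the vertex
components are now exactly the \(\eta_i\).

Let \(T_I\) be the quotient of \(R_I\) by the monomials whose degree is
not \(\le\gamma\). Lemma~\ref{lem:multilinear}(1) gives a map of diagrams
\(\Bb_I\to T_I\) that fixes \(x_i,y_i,u_i,v_i\). Apply this map and take
the component of degree \(\gamma\). Lemma~\ref{lem:graded} identifies
\((\BL_{T_I})_\gamma\) with \((\BL_{R_I})_\gamma\). The resulting class
contradicts Proposition~\ref{prop:plucker}.
\end{proof}

\subsection{A family of cones over \texorpdfstring{\(\PP^3\)}{P3}}
\label{subsec:cones}

Let \(\lambda_1,\ldots,\lambda_4\) be coordinates on \(\PP^3\), and put
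\(\lambda_J=\prod_{j\in J}\lambda_j\). Let \(O_I\) be the coordinate
ring of the chart \(\lambda_I\ne0\). It is graded by the character
lattice \(M\) of the torus of \(\PP^3\); we call this grading the
\emph{weight}.

For \(i\in I\), consider the \(O_I\)-subalgebra of
\(O_I\otimes\C(C)[t]\) generated by
\begin{equation}\label{eq:generators}
\frac{\lambda_J}{\lambda_i^{|J|}}\,a,\qquad J\subseteq[4],\quad
a\in\cG_J^+.
\end{equation}
It does not depend on \(i\). Let \(\cA_I\) be its integral closure in
\(\C(\PP^3\times C)(t)\). This is a finitely generated subring of
\(O_I\otimes\C(C)[t]\), graded by weight and by the degree in \(t\).
Its part of degree zero is \(O_I\).

The rings \(\cA_I\) glue to a sheaf of algebras \(\cA\) on \(\PP^3\).
Put
\[
U=\Spec_{\PP^3}\cA,\qquad Y=V(\cA_{>0})\cong\PP^3.
\]
Then \(U\) is a normal variety of dimension five. Since \(b\) belongs to
every \(\cG^+_{\{i\}}\), it is a regular function on \(U\), and it
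vanishes on \(Y\).

\begin{lemma}\label{lem:cones}\leavevmode
\begin{enumerate}
\item The weight-zero part of \(\cA_I\) is \(S_I\), and the weight-zero
part of the diagram \(\BL_{\cA_I/O_I}\) is naturally quasi-isomorphic to
\(\BL_{S_I}\).
\item The inclusion \(\C(E)\subseteq\C(C)\) defines a morphism
\(g:U\setminus Y\to E\).
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item For \(m\in M\), put \(\ell(m)=\sum_{j\notin I}m_j\). This is
nonnegative on all weights of \(\cA_I\). The generator
\eqref{eq:generators} has \(\ell=|J\setminus I|\). The weight-zero part
of the algebra they generate is therefore the restriction of \(B_I\).
Taking weight-zero components in integral equations shows that the
weight-zero part of \(\cA_I\) is \(S_I\).

The characters in \(O_I\) with \(\ell=0\) are units. Hence
\(O_I\otimes S_I\to\cA_I\) is bijective in \(\ell\)-degree zero. By
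Lemma~\ref{lem:graded}, so is the map induced on the homology of the
cotangent complexes over \(O_I\). Its source is
\(O_I\otimes\BL_{S_I}\), whose weight-zero part is \(\BL_{S_I}\).

\item At a point outside \(Y\), some section \(\lambda_Ja'\) with
\(a'\in\cG_J^+\) is nonzero. Here \(a'\) is one of \(a,a^9,a^9s\). If
\(\lambda_Ja\) is nonzero, so is \(\lambda_Ja^9\). Thus one of
\(\lambda_Ja^9\) and \(\lambda_Ja^9s\) is nonzero at the point. It
follows that \(s\) is a morphism from \(U\setminus Y\) to \(\PP^1\). This
lifts to \(E\), because \(U\) is normal and \(E\to\PP^1\) is
finite.\qedhere
\end{enumerate}
\end{proof}

\subsection{Compactification and the class \texorpdfstring{\(\alpha\)}{alpha}}
\label{subsec:compactification}

Choose a Zariski neighborhood \(E^\circ\) of \(o\) on which \(w\) is
regular and \'etale over \(\mathbb A^1\), with \(o\) as its only zero.
Form the fiber product of \(b:U\to\mathbb A^1\) and
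\(w:E^\circ\to\mathbb A^1\). The preimage of \(Y\) is a copy of \(Y\).
Let \(U'\) be the connected component containing it, and let
\(q:U'\to E\) be the projection. Thus \(U'\) is normal, \(U'\to U\) is
\'etale, and
\[
q^*w=b,\qquad q(Y)=\{o\}.
\]

Choose a projective compactification \(X_0\) of \(U'\) on which \(q\) is
regular. The closure of the graph of \(g\) is proper over
\(X_0\setminus Y\) and is an isomorphism over \(U'\setminus Y\). It is
therefore dominated by a blowup of \(X_0\setminus Y\) with center in
\(X_0\setminus U'\) \cite[Tag~081T]{Stacks}. This center is closed in
\(X_0\). Blow it up in \(X_0\) and normalize. We obtain a normal
projective fivefold \(X\supseteq U'\), with morphisms
\[
q:X\longrightarrow E,\qquad g:V:=X\setminus Y\longrightarrow E.
\]

Let \(\Delta\subset E^\circ\) be a small analytic disc about \(o\), and
put \(N=U'\cap q^{-1}(\Delta)\). This is an analytic neighborhood of
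\(Y\). The class \([\beta]\) lifts uniquely to \(H^1(E,\Delta)\), and
gives a relative class
\[
\kappa=[\beta]\boxtimes[\beta]\in H^2(E\times E,\Delta\times E).
\]
Define \(\alpha_0\) to be the image of \(\kappa\) under
\[
H^2(E\times E,\Delta\times E)\xrightarrow{(q,g)^*}H^2(V,V\cap N)
\cong H^2(X,N)\longrightarrow H^2(X),
\]
where the isomorphism is excision. By \eqref{eq:CM}, the class
\(\alpha=c^2\alpha_0\) has coefficients in \(\Q(\sqrt{-1})\).

\section{The infinitesimal lift and the derived obstruction}
\label{sec:lifting}

Both halves of Theorem~\ref{thm:main} concern the one-form
\(b\,g^*\beta\) on \(U\setminus Y\). It extends across \(Y\) as a section
of the naive cotangent complex, which places \(\alpha\) in \(\Finf^2\).
It has no extension to the full cotangent complex, which excludes
\(\alpha\) from \(F_H^2\).

\subsection{The class lies in the infinitesimal filtration}
\label{subsec:inflift}

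\begin{lemma}\label{lem:naive}
There is a class \(\eta\in H^0(U,\NL_U)\) whose restriction to
\(U\setminus Y\) is \(b\,g^*\beta\). Here \(g^*\beta\) is the pullback of
\(\beta\in H^0(E,\NL_E)\).
\end{lemma}

\begin{proof}
Let \(P\) be the total space of \(\cO_{\PP^3}(1)^{\oplus8}\), with fiber
coordinates \(\mathsf x_i,\mathsf y_i\). Let \(W\subset P\) be defined by
the ideal \(\mathcal J\) of the minors
\(\mathsf x_i\mathsf y_j-\mathsf x_j\mathsf y_i\). The sections
\(\lambda_ix_i\) and \(\lambda_iy_i\) define a morphism \(f:U\to W\).

Over the chart \(\lambda_i\ne0\), we regard
\(x_i=\mathsf x_i/\lambda_i\) and \(y_i=\mathsf y_i/\lambda_i\) as
functions on \(P\). Then \(\eta_i\) is a section of \(f^*\Omega_P^1\)
over this chart. Similarly, \(p_{ij}r_{ij}\) is a section of
\(f^*(\mathcal J/\mathcal J^2)\) where \(\lambda_i\lambda_j\ne0\). The
coefficient \(y_l\) is regular on \(U\) where
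\(\lambda_i\lambda_j\lambda_k\ne0\). The identities \eqref{eq:cocycle}
therefore make these sections a \v Cech cocycle of degree zero for
\[
f^*\NL_W=\bigl[f^*(\mathcal J/\mathcal J^2)\to f^*\Omega_P^1\bigr].
\]
Let \(\eta\) be its image in \(H^0(U,\NL_U)\).

Let \(W'\subset W\times E\) be defined by
\(\mathsf x_i=s\mathsf y_i\), written homogeneously in \(s\). It is a
vector bundle of rank four over \(\PP^3\times E\), hence smooth. On
\(U\setminus Y\), the pair \((f,g)\) is a morphism \(f'\) to \(W'\).
Consequently, both \(\eta\) and \(b\,g^*\beta\) come there from sections
of \(f'^*\NL_{W'}\simeq f'^*\Omega^1_{W'}\). This is a vector bundle on
an integral scheme, so we can compare the two sections at the generic
point. There
\[
u_i\,d(sy_i)-v_i\,dy_i=u_iy_i\,ds=b\beta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inf}
The class \(\alpha_0\) lies in \(\Finf^2H^2(X)\).
\end{proposition}

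\begin{proof}
We work analytically, as permitted by Section~\ref{subsec:quotients}.
Let \(h\) be the holomorphic primitive of \(\beta\) on \(\Delta\) with
\(h(o)=0\). Write \(\beta_1,\beta_2\) for the pullbacks of \(\beta\) to
\(E\times E\). In the relative de Rham complex, \(\kappa\) is represented
by the pair \((\beta_1\wedge\beta_2,\,h\beta_2)\).

The complex \(\Qinf^2\) of \(E\times E\) is \([\cO\to\Omega^1]\). The
image of \(\kappa\) in its relative cohomology is thus, up to sign, the
boundary of the class of \(h\beta_2\) on \(\Delta\times E\). Pulling
back, we find that the image of \(\alpha_0\) in \(H^2(X,\Qinf^2)\) is, up
to sign, the Mayer--Vietoris boundary of
\[
[\,q^*h\cdot g^*\beta\,]\in H^1(V\cap N,\Qinf^2)
\]
for the cover \(X=V\cup N\).

The quotient \(h/w\) is holomorphic on \(\Delta\). By
Lemma~\ref{lem:naive}, the section \(q^*(h/w)\,\eta\in H^0(N,\NL_X)\)
restricts to \(q^*h\cdot g^*\beta\) on \(V\cap N\). Using
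\eqref{eq:Q2}, we see that the displayed class extends to \(N\). Its
boundary therefore vanishes.
\end{proof}

\subsection{The class does not lie in the derived filtration}
\label{subsec:derived}

\begin{proposition}\label{prop:derived}
The class \(\alpha_0\) does not lie in \(F_H^2H^2(X)\).
\end{proposition}

\begin{proof}
Suppose that \(\alpha_0\) lifts to a class
\(a\in H^2(X,F_H^2\dR_X)\). Let
\(a_2\in H^0(X,\bigwedge^2\BL_X)\) be its image in the second graded
piece. We produce from \(a_2\) a class excluded by
Proposition~\ref{prop:diagram}.

\begin{enumerate}
\item \emph{The generic value.}
Let \(\rho:\widetilde X\to X\) be a projective resolution on which \(g\)
is regular. By excision along \(\rho^{-1}(Y)\), the class
\(\rho^*\alpha_0\) is represented by the holomorphic form
\(q^*\beta\wedge g^*\beta\). The class \(\rho^*a\) is also a holomorphic
two-form. Since \(H^0(\widetilde X,\Omega^2)\) injects into
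\(H^2(\widetilde X)\), the two forms are equal. Thus \(a_2\) has generic
value \(q^*\beta\wedge g^*\beta\).

\item \emph{Contraction with the Euler field.}
The derivation \(t\,\partial/\partial t\) of \(\cA\) lifts to the
\'etale \(U\)-scheme \(U'\). It kills \(\C(E)\) and sends \(b\) to
\(4b\). Contraction with it gives a map
\(\iota:\bigwedge^2\BL_{U'}\to\BL_{U'}\). On \(U'\) we have
\(q^*\beta=\phi\,db\) for the unit \(\phi=q^*(\beta/dw)\). Hence
\[
\zeta=\frac{\iota(a_2)}{4\phi}\in H^0(U',\BL_{U'})
\]
has generic value \(b\beta\).

\item \emph{Passage to the diagram.}
The infinitesimal thickening
\(Y_5=\Spec_{\PP^3}(\cA/\cA_{\ge5})\) of \(Y\) lifts to \(U'\), by
\'etaleness. Restrict \(\zeta\) to \(H^0(Y_5,\BL_{Y_5/\PP^3})\), and
compute this group on the standard cover of \(\PP^3\). Take the
component of weight zero and degree four. By Lemmas~\ref{lem:graded}
and~\ref{lem:cones}(1), this is a class
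\[
\zeta_4\in H^0\bigl(\check C((\BL_{S_I})_4)\bigr).
\]

To identify its vertex components, put \(K=\C(\PP^3\times C)\). The
morphism \(\Spec K[[t]]\to U\) sends the generic point to the generic
point and the closed point into \(Y\). It lifts to \(U'\), compatibly
with the lift of \(Y_5\). By (2), the pullback of \(\zeta\) to the
\(t\)-adically completed differentials of \(K[[t]]\) over \(\C(\PP^3)\)
is \(b\beta\). This form has weight zero and degree four. Each vertex
component of \(\zeta_4\) therefore maps to \(b\beta\) in
\(\Omega^1_{\C(C)[t]}\).
\end{enumerate}
This contradicts Proposition~\ref{prop:diagram}.
\end{proof}

\begin{mainrestated}[restated]
The normal projective fivefold \(X\) and the class
\(\alpha\in H^2(X^{\mathrm{an}},\Q(\sqrt{-1}))\) of
Section~\ref{subsec:compactification} satisfy
\(\alpha\in\Finf^2H^2(X)\) and \(\alpha\notin F_H^2H^2(X)\).
\end{mainrestated}

\begin{proof}
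The class \(\alpha\) is a nonzero multiple of \(\alpha_0\). Apply
Propositions~\ref{prop:inf} and~\ref{prop:derived}.
\end{proof}

\section{Products and Chern classes}\label{sec:products}

Both filtrations are compatible with exterior products. For the derived
filtration we also need a statement in the opposite direction.

\begin{lemma}\label{lem:kunneth}
If \(a\notin F_H^{p+1}H^n(X_1)\) and \(a'\notin F_H^{p'+1}H^{n'}(X_2)\),
then
\[
a\boxtimes a'\notin F_H^{p+p'+1}H^{n+n'}(X_1\times X_2).
\]
\end{lemma}

\begin{proof}
Put \(K_i=\mathrm R\Gamma(X_i,\dR_{X_i})\), and let \(\C_p\) denote
\(\C\) placed in filtration degree \(p\). The class \(a\) is nonzero in
\(H^n(K_1/F_H^{p+1})\). There is therefore a filtered map
\(K_1\to\C_p[-n]\) that does not kill \(a\). Choose
\(K_2\to\C_{p'}[-n']\) in the same way. Their tensor product is a map
\[
(K_1\otimes K_2)/F^{p+p'+1}\longrightarrow\C[-n-n']
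\]
that does not kill \(a\otimes a'\). The K\"unneth formula for the graded
pieces identifies its source with
\(\mathrm R\Gamma(X_1\times X_2,\cQ_H^{p+p'+1})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Put \(X'=X\times E\times E\) and
\(\Theta=c[\beta]\boxtimes c[\beta]\in H^2(E\times E)\). The class
\[
\xi=\alpha\boxtimes\overline\Theta+\overline\alpha\boxtimes\Theta
\]
has coefficients in \(\Q(\sqrt{-1})\) and is fixed by conjugation, so it
is rational.

Since \(\Theta\in F_H^2\), the second summand lies in \(F_H^2\). The
first lies in \(\Finf^2\), because \(\alpha\) does. It does not lie in
\(F_H^2\), by Lemma~\ref{lem:kunneth} applied to \(\alpha\notin F_H^2\)
and \(\overline\Theta\notin F_H^1\). Hence
\(\xi\in\Finf^2\setminus F_H^2\).

Any finite collection of vector bundles on the projective variety \(X'\)
is pulled back from a product of Grassmannians and projective spaces.
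By functoriality, every polynomial of cohomological degree four in their
Chern classes lies in \(F_H^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]\leavevmode
\begin{enumerate}
\item On \(X\times E^{n-2}\), take the exterior product of \(\alpha\)
with \(p-2\) copies of \([\beta]\) and \(n-p\) copies of
\([\overline\beta]\). It lies in \(\Finf^pH^n\). By
Lemma~\ref{lem:kunneth}, it does not lie in \(F_H^p\).
\item On \(X^k\), the class \(\alpha^{\boxtimes k}\) lies in
\(\Finf^{2k}H^{2k}\). By Lemma~\ref{lem:kunneth}, it does not lie in
\(F_H^{k+1}\).\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
For \(p=2\), the example in (1) has a non-lci locus of dimension
\(n+1\). The condition \(\delta\le n-p+2\) in Theorem~\ref{thm:equality}
is therefore sharp for \(p=2\) and every \(n\ge2\). We do not determine
whether it is sharp for \(p>2\).
\end{remark}

\appendix
\section{Calculations with integral closures}\label{sec:closures}

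We prove the two lemmas used in Section~\ref{subsec:enlarged}.

\subsection{The multilinear components}\label{subsec:multilinear}

Call an \(e\)-degree \(m\) \emph{multilinear} if every \(m_i\) is \(0\)
or \(1\). The involution \(w\mapsto-w\) preserves \(\Bb_I\). We call its
two eigenspaces \emph{even} and \emph{odd}. Recall that \(T_I\) is the
quotient of \(R_I\) by the monomials of degree not \(\le\gamma\).

\begin{lemma}\label{lem:multilinear}\leavevmode
\begin{enumerate}
\item The even part of \(\Bb_I\) agrees with \(R_I\) in multilinear
degrees. Sending this part to its image in \(T_I\), and sending the odd
part and all other degrees to zero, defines a map of diagrams of rings
\(\Bb_I\to T_I\).
\item The only element of \(\Omega^1_{\Bb_{\{i\}}}\) of \(e\)-degree
\((1,1,1,1)\) that maps to \(b\beta\) in \(\Omega^1_\Lambda\) is
\(\eta_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\ord\) be the order of vanishing at \(o\), and let \(\deg\) be the
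order of the pole at the point of \(E\) over \(s=\infty\). Normalize
them by \(\ord s=\deg s=1\). Then \(\ord w=\frac12\) and
\(\deg w=\frac32\).

Put \(m_I=\sum_{i\in I}m_i\). If \(|I|\le2\), then in every degree \(m\)
of \(B_I\) the entries \(m_j\) with \(j\notin I\) have a common value
\(\mu\). Define linear functions of \(m\) by the table
\[
\begin{array}{c|cccc}
|I|&1&2&3&4\\\hline
L_I(m)&\mu&\mu&0&0\\
L_I'(m)&m_I+2\mu&m_I+\mu&m_I&m_I.
\end{array}
\]
Every generator \(fe^m\) of \(B_I\) has \(m\ge0\), has \(f\) regular
away from the two points above, and satisfies
\begin{equation}\label{eq:bounds}
\ord f\ge L_I(m),\qquad \deg f\le L_I'(m)+|m|/9.
\end{equation}
Indeed, the elements of the \(\cG_J\) and the element \(b\) satisfy
these bounds without the last term. For \(a^9s\), that term is at least
one. All these conditions, including the equalities among the \(m_j\),
say that certain valuations of \(\Lambda\) are nonnegative. They
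therefore hold on \(\Bb_I\). For multilinear \(m\) we have
\(|m|/9<\frac12\), so the last term in \eqref{eq:bounds} can be omitted.

\begin{enumerate}
\item An even element of multilinear degree \(m\) is thus a combination
of monomials \(s^ae^m\) with \(L_I(m)\le a\le L_I'(m)\). Each of these
is a product of the generators \(x_i,y_i,u_i,v_i,p_{ij},y_l\) available
in \(R_I\). This proves the first assertion.

The degrees that are not multilinear form an ideal, and the product of
an even and an odd element is odd. It remains to check products of two
odd elements with disjoint multilinear degrees. By \eqref{eq:bounds} for
\(I=[4]\), an odd element of multilinear degree \(m\) is a combination
of the \(ws^ae^m\) with \(0\le a\le|m|-\frac32\). Both factors must
therefore have \(|m|=2\) and \(a=0\). Their product is a multiple of
\((s^3-s)e_{[4]}\), which vanishes in \(T_I\). The map is thus
multiplicative. It is defined by the same rule for all \(I\), so it is
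a map of diagrams.

\item Apart from \(0\) and \((1,1,1,1)\), the ring \(\Bb_{\{i\}}\) has
two multilinear degrees. By \eqref{eq:bounds}, their components are
spanned by \(x_i,y_i\) and by \(u_i,v_i\). By the Leibniz rule, every
form of degree \((1,1,1,1)\) can be written as
\[
dF+(c_1u_i+c_2v_i)\,dx_i+(c_3u_i+c_4v_i)\,dy_i,
\]
where \(F\) has degree \((1,1,1,1)\) and the \(c_j\) are constants.
Suppose that it maps to \(se_{[4]}\,ds\). Contraction with
\(e_j\,\partial/\partial e_j\), for \(j\ne i\), gives \(F=0\). The
coefficient of \(ds\) then gives \(c_1=1\) and \(c_2=0\). Finally, the
coefficient of \(de_i\) gives \(c_3=0\) and \(c_4=-1\).\qedhere
\end{enumerate}
\end{proof}

\subsection{Restriction to a curve}\label{subsec:curve}

\begin{lemma}\label{lem:curve}
There is a smooth projective model \(Z\) of \(K_0\), and a smooth
connected curve \(C\subset Z\) dominating \(E\), for which
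\textup{(C1)} and \textup{(C2)} hold.
\end{lemma}

\begin{proof}
Write the generators of the rings \(B_I\) as \(f_at^{d_a}\), with
\(f_a\in K_0\), and let \(n\) be a common multiple of the \(d_a\).
Choose a smooth projective model \(Z\to E\) of \(K_0\) such that, for
each \(I\), the functions \(f_a^{n/d_a}\) belonging to \(B_I\) generate
an invertible fractional ideal. Write this ideal as \(\cO_Z(nD_I)\),
where \(D_I\) is a \(\Q\)-divisor.

The section ring of a line bundle is finite over the subring generated
by any sections that generate the bundle. Hence
\[
\Bb_I=\bigoplus_{d\ge0}H^0\bigl(Z,\cO_Z(\lfloor dD_I\rfloor)\bigr)t^d.
\]

Let \(H\) be very ample on the fourfold \(Z\), and let \(C\) be the
intersection of three general members of \(|\nu H|\), for \(\nu\) large.
Then \(C\) is smooth and connected, and it dominates \(E\). It meets the
union of the divisors of the \(f_a\) transversally, at smooth points.
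In particular, rounding down commutes with restriction to \(C\). The
same reasoning as on \(Z\) gives
\[
S_I=\bigoplus_{d\ge0}H^0\bigl(C,\cO_Z(\lfloor dD_I\rfloor)|_C\bigr)t^d.
\]

For a fixed vector bundle \(\mathcal F\) on \(Z\), Serre duality and
Serre vanishing give \(H^j(Z,\mathcal F(-\nu'H))=0\) for \(j<4\) and all
large \(\nu'\). The Koszul resolution of \(\cO_C\) then shows that
\(H^0(Z,\mathcal F)\to H^0(C,\mathcal F|_C)\) is bijective for large
\(\nu\). Applying this to the finitely many bundles
\(\cO_Z(\lfloor dD_I\rfloor)\) with \(d\le4\) proves (C1).

The spaces in (C2) are finite-dimensional. For a suitable divisor \(G\),
chosen before \(C\), their elements have the form
\(t^4(\omega+f\,dt/t)\), with \(\omega\in H^0(Z,\Omega_Z^1(G))\) and
\(f\in H^0(Z,\cO_Z(G))\). Both groups inject into the sections of the
corresponding restricted bundles, by the preceding paragraph. The kernel
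of \(\Omega_Z^1(G)|_C\to\Omega_C^1(G)\) is \(\cO_C(G-\nu H)^{\oplus3}\).
For large \(\nu\), its summands have negative degree, so it has no
sections. This proves (C2).
\end{proof}

\end{document}
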